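\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\es}[2]{[#1{\leftarrow}#2]}
\newcommand{\sub}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\hole}{\plug{\cdot}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\rM}{\mathsf{m}}
\newcommand{\rE}{\mathsf{e}}
\newcommand{\rO}{\mathsf{o}}
\newcommand{\rS}{\mathsf{s}}
\newcommand{\vsc}{\mathsf{vsc}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\probe}{\rightsquigarrow}

\title{Call-by-Value Solvability by Probing}
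\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Accattoli and Guerrieri characterized the solvable terms of the call-by-value
$\lambda$-calculus by means of multi types. They also showed that type
derivations bound, and in precise cases equal, the cost of solving reduction
plus the size of its result. We give a short, self-contained proof of the full
theorem. The analysis of typed normal forms is replaced by a machine with four
transitions, which answers every call to a free variable with a fresh variable,
and so can stop only on a variable. The proof uses no confluence, diamond, or
factorization property, and no grammar of normal forms. It also yields the
operational characterization of solvability, which the original proof imports,
and the theorem for open call-by-value, on which the original proof is built.
\end{abstract}

\section{Introduction}

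A $\lambda$-term is \emph{solvable} if some head context turns it into the
identity. Since this definition quantifies over contexts, one looks for criteria
that involve the term alone. In call-by-name there are two classical ones:
termination of head reduction~\cite{Wad76} and typability with intersection
types. With non-idempotent intersections, or \emph{multi types}, a derivation
moreover measures the head reduction of its subject~\cite{dC18}.

\paragraph{Call-by-Value Solvability.}
In Plotkin's call-by-value (CbV) calculus~\cite{Plo75}, a free variable can
block evaluation and hide a loop. With $\delta:=\lambda z.zz$, the term
$(\lambda x.\delta)(yy)\delta$ is normal and yet unsolvable. After the work of
Paolini and Ronchi Della Rocca~\cite{PR99}, Accattoli and Paolini~\cite{AP12}
removed this defect by moving to the \emph{value substitution calculus} (VSC).
There, a term is solvable exactly when its \emph{solving reduction} $\to_\rS$
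terminates.

\paragraph{The Characterization via Multi Types.}
The main theorem of Accattoli and Guerrieri~\cite[Sects.~9--10]{AG22} relates
these notions to Ehrhard's CbV multi types~\cite{Ehr12}. It has three parts,
whose vocabulary is recalled in Sections~\ref{s:vsc} and~\ref{s:types}.
\begin{enumerate}
\item \emph{Correctness.} If a derivation $\Phi$ gives $t$ a solvable type, then
there is a normalizing sequence $d\colon t\to_\rS^* u$ with
$2|d|_\rM+|u|_\rS\le|\Phi|_\rM$. Equality holds if the type context is inert and
the type is precisely solvable.
\item \emph{Completeness.} For every normalizing $d\colon t\to_\rS^*u$, there is
a derivation $\Phi$ for $t$, with an inert context and a precisely solvable
type, such that $2|d|_\rM+|u|_\rS=|\Phi|_\rM$.
\item \emph{Adequacy.} A term is solvable if and only if it has a solvable type,
if and only if $\to_\rS$ terminates on it.
\end{enumerate}

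\paragraph{The Known Proof.}
The proof in~\cite{AG22}, which first appeared in~\cite{AG22a}, treats open
reduction and then solving reduction. Each of them receives a grammar of normal
forms, diamond and strong commutation properties, and a quantitative subject
reduction. Five lemmas analyze the typings of normal forms: one propagates
inertness, two compare sizes, and two build derivations. The link with head
contexts is imported from~\cite{AP12}, where it rests on a factorization
theorem. We know of no simpler proof of the three statements.

\paragraph{Contributions.}
We prove all three parts from the definitions (Theorem~\ref{t:main}). The idea
is to keep computing where reduction stops. We evaluate from left to right, as
in Plotkin's calculus, with two additional moves:
\begin{itemize}
\item a blocked call $xv$ is replaced by a fresh variable;
\item when the whole term is an abstraction, its $\lambda$ is dropped.
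\end{itemize}
We call this machine the \emph{probe}. Its final states are the variables, whose
typings are trivial, so no other normal form has to be typed. Each additional
move removes one typing rule and preserves inertness by inspection. Each also
removes one of the constructors counted by $|u|_\rS$, so that the size of a
normal form becomes a number of steps. Finally, a terminating run spells out a
head context that solves the term.

\paragraph{Methodology.}
We never permute two reduction steps, and we never simulate solving reduction by
the probe. Both are instead compared with one invariant, the set of weights of
the precise typings of a term. The standard part of the argument, substitution
and subject reduction, is proved in Section~\ref{s:types}. Section~\ref{s:probe}
replaces all the other ingredients listed above. The open case is no longer a
prerequisite: it is the instance of the theorem at $zt$, with $z$ fresh
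(Section~\ref{s:open}).

\paragraph{Further Related Work.}
The two additional moves are not ours. They come from the clauses of Lassen's
eager normal form bisimulation~\cite{Las05}, of which the probe follows a single
branch, as it never inspects the argument of a call. Biernacki, Lenglet, and
Polesiuk~\cite{BLP19} look past blocked calls to detect deferred divergence.
Accattoli, Lancelot, and Faggian~\cite{ALF23} show that Lassen's bisimilarity
preserves multi types, which is the closest connection between these moves and
types that we know. Our contribution is to give the moves a cost and to derive
the characterization from them.

The erasing terms $K_n$ of Lemma~\ref{l:solve} are the usual tool for solving
CbV terms~\cite{PR99,AP12}. Counters on judgments are used as in~\cite{AGK18}.
Obtaining termination from subject expansion is a standard technique, applied to
CbV solvability by Carraro and Guerrieri~\cite{CG14} and, for generalized
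applications, by Kesner and Peyrot~\cite{KP22}. All the classes of types below
are those of~\cite{AG22}.

\paragraph{Proofs.}
All proofs are in the body of the paper, and they use no external result.

\section{Value Substitution Calculus}\label{s:vsc}

\paragraph{Terms and Contexts.}
Terms are taken up to renaming of bound variables. The \emph{explicit
substitution} (ES) $t\es{x}{u}$ binds $x$ in $t$, while $t\sub{x}{u}$ denotes
capture-avoiding substitution. Plugging a term into a context may capture
variables.
\[
\begin{array}{lrcl}
\text{Terms} & t,u,s,r &::=& v \mid tu \mid t\es{x}{u}\\
\text{Values} & v &::=& x \mid \lambda x.t\\
\text{Substitution contexts} & L &::=& \hole \mid L\es{x}{t}\\
\text{Open contexts} & O &::=& \hole \mid Ot \mid tO \mid O\es{x}{t} \mid t\es{x}{O}\\
\text{Solving contexts} & S &::=& O \mid \lambda x.S \mid St \mid S\es{x}{t}\\
\text{Head contexts} & H &::=& \hole \mid \lambda x.H \mid Ht\\
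\text{Testing contexts} & T &::=& \hole \mid (\lambda x.T)t \mid Tt
\end{array}
\]

\paragraph{Reductions.}
There are two root rules, in which $L$ captures no free variable of $u$ and of
$t$, respectively:
\[
L\plug{\lambda x.t}\,u \mapsto_\rM L\plug{t\es{x}{u}},
\qquad\qquad
t\es{x}{L\plug{v}} \mapsto_\rE L\plug{t\sub{x}{v}}.
\]
Their closures under arbitrary, open, and solving contexts are $\to_\vsc$,
$\to_\rO$, and $\to_\rS$. A reduction sequence $d$ has $|d|_\rM$ steps of the
first kind and $|d|_\rE$ of the second. It is \emph{normalizing} if it ends in a
normal form of the reduction under consideration. Plotkin's step
$(\lambda x.t)v\to_{\beta_v}t\sub{x}{v}$, allowed in any context, is an
$\rM$-step followed by an $\rE$-step.

\begin{definition}[Solvability, scrutability]
Let $\Id:=\lambda x.x$. A term $t$ is \emph{solvable} if
$H\plug{t}\to_\vsc^*\Id$ for some head context $H$. It is \emph{scrutable} if
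$T\plug{t}\to_\vsc^*v$ for some testing context $T$ and some value $v$.
\end{definition}

\paragraph{Sizes.}
The \emph{open size} $|t|_\rO$ is the number of applications of $t$ that are not
under an abstraction. The \emph{solvable size} is given by
\[
|x|_\rS=0,\quad |\lambda x.t|_\rS=|t|_\rS+1,\quad
|tu|_\rS=|t|_\rS+|u|_\rO+1,\quad |t\es{x}{u}|_\rS=|t|_\rS+|u|_\rO.
\]
It helps to read these definitions on syntax trees. Call \emph{argument edge}
the edge from $tu$ or $t\es{x}{u}$ to $u$. A position is \emph{solving}, meaning
that it is the hole of a solving context, exactly when the path leading to it
enters no abstraction body after an argument edge. Then $|t|_\rS$ counts the
applications at solving positions and the abstractions with no argument edge
above them.

\section{Multi Types by Value}\label{s:types}

\paragraph{Types.}
\emph{Linear types} are $A::=X\mid M\multimap N$, where $X$ is a constant.
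\emph{Multi types} $M,N,P$ are finite multisets $[A_1,\dots,A_n]$ of linear
types, with sum $+$ and empty multiset $\zero$. Five classes of multi types are
needed.
\begin{itemize}
\item \emph{Ground}: every element is $X$. In particular, $\zero$ is ground.
\item \emph{Inert}: every element is $X$ or $N\multimap P$, with $N$ ground and
$P$ inert.
\item \emph{Solvable}: non-empty, and every element is $X$ or $N\multimap P$,
with $P$ solvable.
\item \emph{Unitary} (solvable): $[X]$ or $[N\multimap P]$, with $P$ unitary.
\item \emph{Precisely solvable}: $[X]$ or $[N\multimap P]$, with $N$ inert and
$P$ precisely solvable.
\end{itemize}
Precisely solvable types are unitary, and unitary types are solvable. A
\emph{type context} $\Gamma$ maps variables to multi types, almost all of them
to $\zero$. Contexts are added pointwise, and $\Gamma,x:M$ presupposes
$\Gamma(x)=\zero$. A context is \emph{inert} if all its types are. Hence a sum
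of contexts is inert if and only if each summand is.

\paragraph{Rules and Weights.}
Judgments carry a \emph{weight} $w\in\mathbb N^2$. Weights are added and
compared componentwise, and $w_\rM$ is the first component of $w$. The index set
$I$ below is finite and possibly empty.
\begin{gather*}
\frac{}{x:M\vdash^{(0,0)}x:M}\;\mathsf{var}
\qquad\qquad
\frac{(\Gamma_i,x:N_i\vdash^{w_i}t:P_i)_{i\in I}}
{\sum_i\Gamma_i\vdash^{\sum_i(w_i+(1,0))}\lambda x.t:[N_i\multimap P_i]_{i\in I}}\;\lambda
\\[2ex]
\frac{\Gamma\vdash^{w}t:[N\multimap M]\qquad\Delta\vdash^{w'}u:N}
{\Gamma+\Delta\vdash^{w+w'+(1,1)}tu:M}\;@
\qquad\qquad
\frac{\Gamma,x:N\vdash^{w}t:M\qquad\Delta\vdash^{w'}u:N}
{\Gamma+\Delta\vdash^{w+w'+(0,1)}t\es{x}{u}:M}\;\mathsf{es}
\end{gather*}
This is the system of~\cite{AG22}, with its rule $\mathsf{many}$ merged into the
axioms or abstraction rules just above it, as is done for instance
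in~\cite{BKRV20}. If $\Phi$ has weight $w$, then $w_\rM$ counts the abstraction
and application rules of the unmerged derivation. It is therefore the
\emph{multiplicative size} $|\Phi|_\rM$ of~\cite{AG22}. The second component is
used only for termination.

\begin{definition}[Typings]
A \emph{typing} of $t$ is a derivable judgment $\Gamma\vdash^wt:M$. It is
\emph{solvable} if $M$ is solvable, and \emph{precise} if $\Gamma$ is inert and
$M$ is precisely solvable. We set
\[
\sem{t}:=\{(\Gamma,M,w)\mid\Gamma\vdash^wt:M\},\qquad
\W(t):=\{w\mid t\text{ has a precise typing of weight }w\}.
\]
We write $c+\sem{t}$ and $c+\W(t)$ for the result of adding $c$ to every weight.
\end{definition}

Three facts can be read off the rules. First, in a typing of $t$ the variables
that are not free in $t$ have type $\zero$. Second, a value with a ground type
has weight $(0,0)$, since it is a variable or an abstraction typed with no
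premises. Third, values are \emph{additive}: for $k\ge0$, the typings of $v$
with type $N_1+\dots+N_k$ are exactly the sums of $k$ typings of $v$ with types
$N_1,\dots,N_k$. For an abstraction, this is a regrouping of premises. The case
$k=0$ says that $v$ has exactly one typing with type $\zero$, namely
$\vdash^{(0,0)}v:\zero$.

\begin{lemma}[Substitution and removal]\label{l:subst}
Let $x\notin\fv(v)$. Then $\Gamma\vdash^wt\sub{x}{v}:M$ if and only if there are
typings $\Gamma',x:N\vdash^{w'}t:M$ and $\Delta\vdash^{w''}v:N$ with
$\Gamma=\Gamma'+\Delta$ and $w=w'+w''$.
\end{lemma}

\begin{proof}
By induction on $t$. If $t=x$, rule $\mathsf{var}$ forces $N=M$, $\Gamma'$
empty, and $w'=(0,0)$. If $t$ is another variable, it forces $N=\zero$, so that
$\Delta$ is empty and $w''=(0,0)$. In both cases the claim follows.

Otherwise, take the variable bound at the root of $t$, if any, outside
$\fv(v)\cup\{x\}$. The terms $t\sub{x}{v}$ and $t$ are typed by the same rule,
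with some number $k\ge0$ of premises. By the induction hypothesis, giving the
$i$-th premise for $t\sub{x}{v}$ amounts to giving the $i$-th premise for $t$,
in which $x$ has some type $N_i$, and a typing of $v$ with type $N_i$. The
latter does not involve the bound variable. The rule adds contexts and weights,
so $x$ has type $N=\sum_iN_i$ in the conclusion for $t$. By additivity, the $k$
typings of $v$ amount to one typing with type $N$.
\end{proof}

We assign \emph{cost} $(2,0)$ to $\rM$-steps and cost $(0,1)$ to $\rE$-steps.

\begin{lemma}[Root steps]\label{l:root}
If $r\mapsto r'$ is a root step of cost $c$, then $\sem{r}=c+\sem{r'}$.
\end{lemma}

\begin{proof}
By induction on the context $L$ of the rule. Let $L=\hole$. The terms
$(\lambda x.t)u$ and $t\es{x}{u}$ are typed from the same premises for $t$ and
$u$, to which the rules add $(2,1)$ and $(0,1)$, respectively. For
$t\es{x}{v}\mapsto_\rE t\sub{x}{v}$, the claim is Lemma~\ref{l:subst}.

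For the inductive step, let $y\ne x$ be free in neither $u$ nor $t$. Then
\[
\sem{s\es{y}{s'}\,u}=\sem{(su)\es{y}{s'}},\qquad
\sem{t\es{x}{s\es{y}{s'}}}=\sem{t\es{x}{s}\es{y}{s'}},
\]
because the two sides of each equation are typed from the same three premises by
the same two rules. These equations move the outermost ES of $L$ out of the
redex, to the place that it has in the reduct. It remains to apply the induction
hypothesis to the left premise of that ES.
\end{proof}

\begin{lemma}[Contexts]\label{l:ctx}\hfill
\begin{enumerate}
\item\label{p:inv} If $t\to_\vsc t'$, then $t$ and $t'$ have the same typings,
up to weights.
\item\label{p:open} If $t\to_\rO t'$ with cost $c$, then $\sem{t}=c+\sem{t'}$.
\item\label{p:solv} If $t\to_\rS t'$ with cost $c$, then $\W(t)=c+\W(t')$.
\item\label{p:head} If $H\plug{t}$ has a unitary type, then so does $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
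Let $r\mapsto r'$ have cost $c$, and let $C$ be a context. A derivation for
$C\plug{r}$ or for $C\plug{r'}$ contains some number $k\ge0$ of subderivations
for the term in the hole. By Lemma~\ref{l:root} we can exchange each of them for
a subderivation for the other term. The final context and type are unchanged,
and the weight for $C\plug{r}$ exceeds that for $C\plug{r'}$ by $kc$. This
proves Point~\ref{p:inv}. Rules $@$ and $\mathsf{es}$ have one premise for each
immediate subterm, so $k=1$ if $C$ is open. This proves Point~\ref{p:open}.

Now suppose that $\lambda x.s$, $su$, or $s\es{x}{u}$ has a unitary type $M$.
The last rule then has exactly one premise for $s$, and its type is again
unitary. Indeed, in the three cases that type is $P$ where $M=[N\multimap P]$,
some $[N\multimap M]$, and $M$. By induction on the context, we obtain
Point~\ref{p:head}, and also $k=1$ whenever $C$ is solving and the final type is
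unitary. The latter gives Point~\ref{p:solv}.
\end{proof}

\section{Probing Terms}\label{s:probe}

\paragraph{Transitions.}
\emph{Evaluation contexts} are $E::=\hole\mid Et\mid vE\mid t\es{x}{E}$. They
are open contexts, and their hole is in the scope of no binder. The \emph{probe}
has four transitions, each with a non-zero cost.
\[
\begin{array}{lrcll@{\qquad}l}
\textsf{beta} & E\plug{(\lambda x.t)v} &\probe& E\plug{t\sub{x}{v}} & & \text{cost }(2,1)\\
\textsf{let} & E\plug{t\es{x}{v}} &\probe& E\plug{t\sub{x}{v}} & & \text{cost }(0,1)\\
\textsf{call} & E\plug{xv} &\probe& E\plug{y} & (y\text{ fresh}) & \text{cost }(1,1)\\
\textsf{enter} & \lambda x.t &\probe& t & & \text{cost }(1,0)
\end{array}
\]
Transition \textsf{enter} applies only to the whole term. A \emph{run} is a
finite sequence of transitions, and its cost is the sum of their costs. A run is
\emph{complete} if it ends on a variable.

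\emph{Every term other than a variable has a transition.} Abstractions have
\textsf{enter}. Every non-value has the form $E\plug{vv'}$ or
$E\plug{t\es{x}{v}}$, by induction: descend into the leftmost non-value child of
an application, or into the argument of an ES if it is not a value, until this
is no longer possible. One of the first three transitions then applies.

\paragraph{Examples.}
Let $\Omega:=\delta\delta$. The probe finds the loop hidden in the term of the
introduction:
\[
(\lambda x.\delta)(yy)\delta\probe(\lambda x.\delta)y'\delta\probe\Omega\probe\Omega\probe\cdots
\]
In contrast, $t:=\lambda x.\Id\,(x\,\lambda z.\Omega)$ has the complete run
$t\probe\Id\,(x\,\lambda z.\Omega)\probe\Id\,x'\probe x'$, of cost $c$ with
$c_\rM=1+1+2$. Solving reduction takes one $\rM$-step from $t$ to the normal
form $\lambda x.y\es{y}{x\,\lambda z.\Omega}$, whose solvable size is $2$. The
two counts agree: $c_\rM=2\cdot1+2$.

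\paragraph{Runs and Types.}
Transitions \textsf{call} and \textsf{enter} change the typings of a term. What
they preserve is the property of being solvable, or precise.

\begin{lemma}[Transitions]\label{l:trans}
Let $t\probe t'$ have cost $c$.
\begin{enumerate}
\item\label{p:bound} \emph{Bound:} if $t$ has a solvable typing of weight $w$,
then $t'$ has a solvable typing of some weight $w'$ with $c+w'\le w$.
\item\label{p:exact} \emph{Exact bound:} $\W(t)=c+\W(t')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cases of the transition:
\begin{itemize}
\item \textsf{beta} and \textsf{let}. These consist of open steps of total cost
$c$, so Lemma~\ref{l:ctx}.\ref{p:open} gives both points.

\item \textsf{enter}, with $t=\lambda x.t'$. A solvable type for $t$ is
non-empty, so rule $\lambda$ has at least one premise. Any premise is a solvable
typing of $t'$ as required by Point~\ref{p:bound}. The precise typings of $t$
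are the judgments $\Gamma\vdash^{c+w'}t:[N\multimap P]$ such that
$\Gamma,x:N\vdash^{w'}t':P$, with $\Gamma$ and $N$ inert and $P$ precisely
solvable. These premises are exactly the precise typings of $t'$, whence
Point~\ref{p:exact}.

\item \textsf{call}, with $t=E\plug{xv}$ and $t'=E\plug{y}$. A derivation for
either term has exactly one subderivation for the hole, of some type $P$. Its
context is a summand of the final one, since $E$ binds nothing at the hole. We
can thus exchange a subderivation for $xv$ and the axiom
$y:P\vdash^{(0,0)}y:P$, in either direction. As $y$ is fresh, the typings of $t$
are exactly the judgments
\[
\Gamma+\Delta+(x:[N\multimap P])\vdash^{c+w'+w''}t:M
\]
such that $\Gamma,y:P\vdash^{w'}t':M$ and $\Delta\vdash^{w''}v:N$. This gives
Point~\ref{p:bound}.

If the displayed typing is precise, then $\Gamma$ and $P$ are inert and $N$ is
ground. So the typing of $t'$ is precise, and $w''=(0,0)$. Conversely, given a
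precise typing $\Gamma,y:P\vdash^{w'}t':M$, choose $\vdash^{(0,0)}v:\zero$.
Since $[\zero\multimap P]$ is inert, we obtain a precise typing of $t$ of weight
$c+w'$. This gives Point~\ref{p:exact}.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}[Runs and types]\label{p:runs}\hfill
\begin{enumerate}
\item\label{p:halt} If $t$ has a solvable typing of weight $w$, then it has a
complete run of cost at most $w$.
\item\label{p:single} If $t$ has a complete run of cost $c$, then
$\W(t)=\{c\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{l:trans}.\ref{p:bound}, every run from $t$ costs at most $w$.
Costs are non-zero, so some run cannot be extended, and it ends on a variable.

(2) Every typing of a variable $x$ has weight $(0,0)$, and the one with type
$[X]$ is precise. So $\W(x)=\{(0,0)\}$. Apply
Lemma~\ref{l:trans}.\ref{p:exact} along the run.
\end{proof}

\paragraph{Runs and Normal Forms.}
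On a normal form the probe only deletes nodes, and it pays for those counted by
the solvable size. Types play no role in this.

\begin{lemma}[Probing normal forms]\label{l:nf}
An $\rS$-normal term $u$ has a complete run whose cost $c$ satisfies
$c_\rM=|u|_\rS$.
\end{lemma}

\begin{proof}
Call \emph{answer} a term of the form $L\plug{\lambda x.t}$. Call a term
\emph{quiet} if none of its solving positions holds a subterm $as$ or
$s\es{x}{a}$ with $a$ an answer. Such subterms are redexes, so $\rS$-normal
terms are quiet. We prove the claim for all quiet $u$, by induction on the
number of nodes. It is trivial for a variable.

Otherwise, take a transition $u\probe u'$, of cost $c'$. The hole of an
evaluation context is a solving position. So, by quietness, the transition is
neither \textsf{beta} nor a \textsf{let} substituting an abstraction. Up to the
names of variables, it acts on the syntax tree in one of three ways.
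\begin{itemize}
\item \textsf{enter} deletes the root abstraction, which is counted by
$|u|_\rS$. Here $c'_\rM=1$.
\item \textsf{call} replaces $xv$ by a leaf. The application is counted. Nothing
in $v$ is, because $v$ is a variable or an abstraction below an argument edge.
Here $c'_\rM=1$.
\item \textsf{let} replaces $t\es{x}{y}$ by $t\sub{x}{y}$, that is, it deletes
an ES node and a leaf. Neither is counted. Here $c'_\rM=0$.
\end{itemize}
The path to a surviving node is unchanged, except that it may lose its initial
edge into the body of the root abstraction, or one edge into the body of an ES.
This affects neither whether the node is solving nor whether it is counted.
Hence $|u|_\rS=c'_\rM+|u'|_\rS$.

Moreover, neither $xv$ nor $y$ is an answer, and $t\es{x}{y}$ is an answer if
and only if $t\sub{x}{y}$ is. So these replacements turn no enclosing subterm
into an answer, and neither does renaming. Therefore $u'$ is quiet. It has fewer
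nodes than $u$, and the induction hypothesis concludes.
\end{proof}

\paragraph{Runs and Contexts.}
A context can play the two additional moves for us, by supplying functions that
erase their arguments. Let $K_0:=\Id$ and $K_{n+1}:=\lambda z.K_n$. These are
closed values, and $K_{n+1}v\to_{\beta_v}K_n$ for every value $v$. A
substitution is \emph{$\ell$-large for $t$} if it maps each free variable of $t$
to some $K_n$ with $n\ge\ell$.

\begin{lemma}[Realizing runs]\label{l:solve}
For every run from $t$ to $t'$, there are a testing context $T$ and a
substitution $\sigma'$, $0$-large for $t'$, such that
$T\plug{t}\to_\vsc^*t'\sigma'$. If $t$ has no ES, then neither has $T$, and
$\beta_v$-steps suffice.
\end{lemma}

\begin{proof}
Let $\ell$ be the length of the run. We show by induction on $\ell$ that, for
every $\sigma$ that is $\ell$-large for $t$, there are terms $v_1,\dots,v_k$
among the $K_n$ and a $0$-large $\sigma'$ such that
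$(t\sigma)v_1\cdots v_k\to_\vsc^*t'\sigma'$. For $\ell=0$, take $k=0$ and
$\sigma'=\sigma$. Otherwise, let $t\probe s$ be the first transition. It is
enough to find a substitution $\tau$, $(\ell-1)$-large for $s$, such that
$t\sigma$ or $(t\sigma)K_\ell$ reduces to $s\tau$.
\begin{itemize}
\item \textsf{beta} and \textsf{let}. Since $\sigma$ maps values to values, the
same redex can be contracted in $t\sigma$, by a $\beta_v$-step or an $\rE$-step.
Take $\tau=\sigma$.
\item \textsf{call}, from $E\plug{xv}$ to $E\plug{y}$. Here $\sigma(x)=K_n$ with
$n\ge\ell\ge1$, and $(xv)\sigma\to_{\beta_v}K_{n-1}$. Let $\tau$ be $\sigma$
updated with $y\mapsto K_{n-1}$. Then $t\sigma\to_{\beta_v}s\tau$.
\item \textsf{enter}, with $t=\lambda x.s$. Let $\tau$ be $\sigma$ updated with
$x\mapsto K_\ell$. Then $(t\sigma)K_\ell\to_{\beta_v}s\tau$.
\end{itemize}
Now let $\sigma$ map the free variables $x_1,\dots,x_p$ of $t$ to $K_\ell$. Set
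$T_0:=\hole$ and $T_i:=(\lambda x_i.T_{i-1})K_\ell$. Then
$T_p\plug{t}\to_{\beta_v}^*t\sigma$, so $T:=T_p\,v_1\cdots v_k$ is as required.
No transition creates an ES. Hence, if $t$ has none, the run has no \textsf{let}
and all the steps above are $\beta_v$-steps.
\end{proof}

\section{Multi Types for CbV Solvability}\label{s:main}

\begin{theorem}[Characterization of CbV solvability]\label{t:main}
For every term $t$ of the VSC, the following are equivalent:
\begin{enumerate}
\item[(a)] $t$ is solvable;
\item[(b)] $t$ has a solvable typing;
\item[(c)] $t$ has a complete run;
\item[(d)] $t$ has a precise typing;
\item[(e)] every $\rS$-reduction sequence from $t$ is finite;
\item[(f)] $t$ $\rS$-reduces to an $\rS$-normal form.
\end{enumerate}
Moreover, for every normalizing $d\colon t\to_\rS^*u$ and every derivation
$\Phi$ of $\Gamma\vdash t:M$ with $M$ solvable,
\[
2|d|_\rM+|u|_\rS\le|\Phi|_\rM .
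\]
Equality holds if $\Gamma$ is inert and $M$ is precisely solvable.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $H\plug{t}\to_\vsc^*\Id$. The identity has the unitary
type $[[X]\multimap[X]]$. So does $H\plug{t}$, by
Lemma~\ref{l:ctx}.\ref{p:inv}. By Lemma~\ref{l:ctx}.\ref{p:head}, $t$ has a
unitary type, which is solvable.

(b)$\Rightarrow$(c)$\Rightarrow$(d) is Proposition~\ref{p:runs}, and
(d)$\Rightarrow$(b) is immediate.

(c)$\Rightarrow$(a). The run ends on a variable, so Lemma~\ref{l:solve} gives
$T\plug{t}\to_\vsc^*K_n$ for some $T$ and $n$. The head context
$T\,\Id\cdots\Id$, with $n$ copies of $\Id$, sends $t$ to $K_0=\Id$.

(d)$\Rightarrow$(e). By Lemma~\ref{l:ctx}.\ref{p:solv}, each solving step
preserves the existence of a precise typing and lowers its weight by a non-zero
element of $\mathbb N^2$.

(e)$\Rightarrow$(f) is immediate.

(f)$\Rightarrow$(d). Let $d\colon t\to_\rS^*u$ be any normalizing sequence. By
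Lemma~\ref{l:nf} and Proposition~\ref{p:runs}.\ref{p:single}, $\W(u)$ is a
singleton with first component $|u|_\rS$. By Lemma~\ref{l:ctx}.\ref{p:solv},
$\W(t)=(2|d|_\rM,|d|_\rE)+\W(u)$. Therefore
\begin{equation}\label{e:key}
\W(t)=\{c\}\quad\text{for some $c$ with}\quad c_\rM=2|d|_\rM+|u|_\rS .
\end{equation}
In particular, $t$ has a precise typing.

\emph{Bounds.} Let $\Phi$ have weight $w$. By Proposition~\ref{p:runs}, $t$ has
a complete run of cost $c'\le w$, and $\W(t)=\{c'\}$. By~\eqref{e:key}, $c'=c$,
so $2|d|_\rM+|u|_\rS\le w_\rM=|\Phi|_\rM$. If the typing is precise, then
$w\in\W(t)$, that is, $w=c$.
\end{proof}

\paragraph{Correctness, Completeness, and Adequacy.}
The three statements of the introduction are contained in
Theorem~\ref{t:main}. Correctness is (b)$\Rightarrow$(f) together with the
bounds. Completeness is (f)$\Rightarrow$(d) together with the equality. Adequacy
is the equivalence of (a), (b), (e), and (f), which includes the theorem of
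Accattoli and Paolini. Equation~\eqref{e:key} holds for every normalizing
sequence, and this is why no diamond property was needed.

\section{Open CbV and Plotkin's Calculus}\label{s:open}

Two further results of~\cite{AG22} now follow quickly. The first is the theorem
for open reduction, which goes back to~\cite{AG18}, with the characterization of
scrutability of~\cite{AP12}.

\begin{corollary}[Open correctness, completeness, and adequacy]\label{c:open}\hfill
\begin{enumerate}
\item If $\Phi$ derives $\Gamma\vdash t:M$, then $\to_\rO$ terminates on $t$,
and every normalizing $d\colon t\to_\rO^*u$ satisfies
$2|d|_\rM+|u|_\rO\le|\Phi|_\rM$. Equality holds if $\Gamma$ is inert and $M$ is
ground.
\item If $t$ $\rO$-reduces to an $\rO$-normal form, then $t$ has a run to a
value, and it has type $\zero$ in an inert context.
\item A term is typable if and only if it is scrutable.
\end{enumerate}
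\end{corollary}

\begin{proof}
Let $z$ be fresh. The solving steps from a term $zs$ are exactly the open steps
of $s$, and $|zs|_\rS=|s|_\rO+1$.

(1) One rule $@$ extends $\Phi$ to a derivation of
$\Gamma,z:[M\multimap[X]]\vdash zt:[X]$, of multiplicative size $|\Phi|_\rM+1$.
It is precise if $\Gamma$ is inert and $M$ is ground. Apply
Theorem~\ref{t:main} to $zt$.

(2) By Theorem~\ref{t:main}, $zt$ has a complete run. This run acts inside the
argument of $z$ until that argument is a value $v$, so it induces a run
$t\probe^*v$ without \textsf{enter}. Replaying the latter in the context
$z\es{y}{\hole}$, with $y\neq z$, gives
$z\es{y}{t}\probe^*z\es{y}{v}\probe z$. So $z\es{y}{t}$ has a precise typing.
Its right premise gives $t$ the type $\zero$ in an inert context.

(3) If $t$ is typable, then it has a run to a value by (1) and (2), and
Lemma~\ref{l:solve} shows that it is scrutable. Conversely, let
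$T\plug{t}\to_\vsc^*v$. Since $v$ is typable, so is $T\plug{t}$, by
Lemma~\ref{l:ctx}.\ref{p:inv}. Each abstraction above the hole of $T$ is
applied, so it has a singleton type and its body is typed. Hence $t$ is typable.
\end{proof}

The second result says that the VSC does not alter Plotkin's notions, in which
contexts have no ES and reduction is $\to_{\beta_v}$. It was proved
in~\cite[Sect.~5]{AG22}, following an argument of~\cite{GPR17}.

\begin{corollary}[Robustness]
A term without ES is solvable (resp.\ scrutable) in the VSC if and only if it is
solvable (resp.\ scrutable) in Plotkin's calculus.
\end{corollary}

\begin{proof}
The VSC simulates $\to_{\beta_v}$, which gives one direction. For the other, the
contexts and reductions built in Theorem~\ref{t:main} and
Corollary~\ref{c:open} lie in Plotkin's calculus, by the last clause of
Lemma~\ref{l:solve}.
\end{proof}

\section{Conclusions}

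The two summands of $2|d|_\rM+|u|_\rS$ together are the cost of a single run of
the probe. The classes of types of Accattoli and Guerrieri can be read off its
transitions: a solvable type lets \textsf{enter} find a typed body, a unitary
type makes that typing unique, and an inert context lets \textsf{call} discard
its argument at no cost. Probing the discarded arguments as well would lead to
strong evaluation. We have not examined whether that simplifies the
corresponding bounds.

\end{document}
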